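\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{exm}[defn]{Example}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\e{{\epsilon}}

\title[Lagrangian intersections modulo $p$]
{Lagrangian intersections modulo $p$:\\
homologically injective submanifolds can be displaceable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A theorem of Fukaya, Oh, Ohta and Ono gives the Arnold inequality for a
relatively spin Lagrangian submanifold whose rational homology injects into
that of the ambient manifold. We show that its analog is false in every
positive characteristic. For each $m\ge2$ we construct a closed spin
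Lagrangian submanifold of a Stein manifold whose homology with $\Z_m$
coefficients injects, and which is displaced from itself by a Hamiltonian
diffeomorphism. The tools are a handle calculus for Lagrangian intersections
and a Whitney trick across a Harvey--Lawson singularity.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper we show that homological injectivity modulo a prime forces no
Lagrangian intersections at all. We write $\Z_m=\Z/m\Z$. Symplectic
manifolds are closed or tame, and Hamiltonian isotopies have compact support.

\begin{defn}
Let $L$ be a closed Lagrangian submanifold of $M$ and $R$ a ring. We call $L$
{\it $R$-injective} if $H_*(L;R)\to H_*(M;R)$ is injective, and
{\it displaceable} if $L\cap\phi(L)=\emptyset$ for some Hamiltonian
diffeomorphism $\phi$.
\end{defn}

\begin{exm}
The diagonal of $X\times X$ and the zero section of a cotangent bundle are
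$R$-injective for every $R$.
\end{exm}

Theorem H of \cite{FOOO} states that if $L$ is relatively spin and
$\Q$-injective, then
\begin{equation}\label{arnold}
\#(L\cap\phi(L))\ \ge\ \dim H_*(L;R)
\end{equation}
holds with $R=\Q$ whenever the intersection is transverse. It makes no
assumption on holomorphic discs, and the case of the diagonal is the rational
Arnold conjecture.

Much of the theory around this theorem now exists over $\Z_p$. The Arnold
conjecture holds over every field \cite{AB,BX,Re}, and the Arnold--Givental
conjecture holds over $\Z_2$ \cite{BSWX}. Lagrangian Floer theory over $\Z$
and $\Z_p$ was constructed in \cite{FOOOZ} for spherically positive manifolds,
and in \cite{Ra} for all closed ones. Both papers prove \eqref{arnold} over
$\Z_p$ for $\Z_p$-injective $L$, but only under the further hypothesis that
$L$ is unobstructed. Over $\Q$ two tools deal with that hypothesis: bulk
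deformations, and a relation between the obstruction classes and the Gysin
map. Extending them to torsion coefficients is left open in \cite{FOOOZ}; see
Remark 15.1 and the last remark of that paper.

Our main result shows that the hypothesis cannot be removed.

\begin{theorem}\label{main}
Let $m\ge2$ and $n\ge9$. There are a finite type Weinstein manifold $M$ of
dimension $2n$ and a closed Lagrangian submanifold $L\subset M$ with the
following properties.
\begin{enumerate}
\item $L$ is diffeomorphic to
$\big(\#^2(S^1\times S^{n-4})\,\#\,\#^2(S^2\times S^{n-5})\big)\times S^3$,
and the Maslov index vanishes on $\pi_2(M,L)$.
\item $L$ is $\Z_m$-injective, and $\Z_p$-injective for every prime $p$
dividing $m$.
\item $L$ is displaceable.
\end{enumerate}
\end{theorem}

Here $L$ is spin and has torsion free homology of rank $20$. So \eqref{arnold}
would require twenty intersection points, and there are none. The manifold $M$
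is symplectomorphic to a Stein manifold \cite{CE}.

\begin{rem}
Theorem \ref{main} allows any finite set of primes, and this is optimal. If $L$
is $\Z_p$-injective for infinitely many $p$, then it is $\Q$-injective, and
Theorem H applies.
\end{rem}

\begin{theorem}\label{obstructed}
Let $M,L$ be as in Theorem \ref{main} and let $p$ be a prime dividing $m$.
Then $M$ is spherically positive, but $L$ has no weak bounding cochain over
$\Z_p$. One of its obstruction classes over $\Z_p$ lies outside the kernel of
the Gysin map, although $M$ contains no nonconstant holomorphic sphere.
\end{theorem}

\begin{rem}
Our ambient manifolds are not closed, and we do not construct a closed example.
Nor do we decide whether \eqref{arnold} holds over $\Z_p$ when $H_*(L;\Z)$ is
a direct summand of $H_*(M;\Z)$.
\end{rem}

Theorem \ref{main} follows from a displacement criterion, Theorem
\ref{technical}, whose proof uses no holomorphic curves. The closest earlier
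results are the flexible Lagrangian embeddings of \cite{EM,EEMS}. The closed
ones among these contain a homologically essential surgery handle that lies in a
ball, so they are not $R$-injective. We borrow three ideas. Enlarging an
intersection by cells that lie in both submanifolds up to homotopy goes back to
Hatcher and Quinn \cite{HQ}. Combining handles into round handles is due to
Asimov \cite{As}. That a prime can be inverted by a symplectic construction
was shown by Lazarev and Sylvan \cite{LS}.

Sections \ref{review} and \ref{statement} state the criterion, and Sections
\ref{germs}--\ref{prooftech} prove it. Section \ref{example} constructs $M$
and $L$. Section \ref{floer} returns to Floer theory.

\section{Harvey--Lawson singularities: review}\label{review}

Use coordinates $(w,z)\in\C^2\times\C$. For $\e\ge0$ put
\[
C_\e=\Big\{\big(e^{-i\theta/2}x,\ e^{i\theta}\sqrt{|x|^2/2+\e}\,\big)\ \Big|\
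x\in\R^2,\ \theta\in\R\Big\}.
\]
The radial Liouville form restricts to $\frac\e2d\theta$, so $C_\e$ is
Lagrangian. Up to a unitary map, $C_0$ is the Harvey--Lawson cone over $T^2$
\cite{HL}. Its points satisfy
\begin{equation}\label{cone}
|w|^2=2|z|^2,\qquad z(w_1^2+w_2^2)\in\R_{\ge0}.
\end{equation}
For $\e>0$ the set $C_\e$ is a smooth solid torus.

We call $\{\theta=0,\ |x|\le\text{const}\}\subset C_0$ a {\it cone disc} and
its boundary a {\it meridian}. A cone disc lies in $\R^3$, so it has area zero.
It also has Maslov index zero, because the meridian is an orbit of the group
$SO(2)\subset SU(3)$ that rotates $w$ and preserves $C_0$. A {\it longitude}
is a loop on which $\theta$ increases by $2\pi$.

\begin{defn}
A {\it Lagrangian with edges} in $M$ is a compact set $A$ containing finitely
many disjoint closed connected manifolds $S_j$, its {\it edges}, such that:
\begin{enumerate}[(i)]
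\item $A^\circ=A\setminus\bigcup S_j$ is a connected Lagrangian submanifold;
\item the germ of $(M,A)$ along $S_j$ is symplectomorphic to the germ of
$(\C^3\times T^*S_j,\,C_0\times S_j)$ along $\{0\}\times S_j$.
\end{enumerate}
\end{defn}

Replacing each cone by the solid torus gives an abstract closed manifold
$\widehat A\supset A^\circ$. We call $A$ {\it spin} if $\widehat A$ is given a
spin structure.

A cone disc at $S_j$, joined to the base point by a path in $A^\circ$, defines
a {\it meridian class} $\delta_j\in\pi_2(M,A^\circ)$. Its order does not depend
on the path.

The edge $S_j$ is {\it smoothable} if the class $[d\theta]$ on its link extends
to a class in $H^1(A^\circ;\R)$ that vanishes on the links of the other edges.
Away from the vertex, $C_\e$ is the graph of a small closed form over $C_0$, in
the class $\frac\e2[d\theta]$. Extending this form gives a family $A_\e$, for
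small $\e>0$, called the {\it smoothing} of $S_j$. It equals
$C_\e\times S_j$ near $S_j$ and equals $A$ near the other edges. As $\e\to0$ it
converges to $A$ in Hausdorff distance, and in $C^\infty$ away from $S_j$.
Other smoothable edges remain smoothable.

\section{Statement of the main technical result}\label{statement}

\begin{theorem}\label{technical}
Let $M'$ be an exact symplectic manifold of dimension $2d\ge12$. Let
$A'\subset M'$ be a spin Lagrangian with two smoothable edges $S_1,S_2$, and
suppose that the meridian classes $\delta_1,\delta_2$ have finite order.
Let $L'$ be obtained by smoothing $S_2$ with a small parameter $\e_2$, and
then $S_1$ with a parameter $\e_1$ that is sufficiently small depending on
$\e_2$. Then $L'\times S^3$ is displaceable in $M'\times T^*S^3$.
\end{theorem}

Here is an outline of the proof. We make $A=A'\times S^3$ and a Hamiltonian
image $B$ of it coincide on certain compact domains, called blocks, and be
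disjoint elsewhere. A block $U$ has two handles, whose incidence number lies in
the group ring of $\pi_1U$. Initially this number is $0$.

We enlarge $U$ so that it contains loops $\mu_1,\mu_2$ which are meridians in
$A$ and are contractible in $B$. A factor $1-\mu_j$ of the incidence number
splits off a circle of intersection, and this circle can be removed by pushing
$B$ through the edge $S_j$. Once $S_j$ has been smoothed, we may impose
$\mu_j=1$. The finite order assumption lets us factor $0$ so that these
operations leave the incidence number $\pm1$. The two handles then cancel.

In Sections \ref{germs}--\ref{circles}, $M$ is exact of dimension $2n\ge18$,
and $A,B$ are spin Lagrangians with edges such that
$A\cap B\subset A^\circ\cap B^\circ$. To {\it move} $B$ is to replace it by
its image under a Hamiltonian isotopy. Two elementary moves will be used often.

\begin{enumerate}[(a)]
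\item {\it General position.} Let $Z$ be a compact piecewise smooth set of
dimension at most $3$. A compact open-and-closed part of $B\cap Z$ can be
removed by a small move supported near it. This is parametric transversality,
since $n+3<2n$.
\item {\it Graph move.} Suppose that, in an open subset $\mathcal O$ of a
cotangent bundle, $B$ coincides with the graph of $df$. Let $h$ have compact
support, and suppose that the graphs of $d(f+sh)$, $0\le s\le1$, lie in
$\mathcal O$ over $\operatorname{supp}h$. Then a move supported in $\mathcal O$
replaces $f$ by $f+h$.
\end{enumerate}

\section{Moving a Lagrangian germ along a disc}\label{germs}

We use the $h$-principle for Legendrian immersions \cite{Gr,EMi}. It says that
the inclusion of Legendrian immersions into formal Legendrian immersions is a
weak homotopy equivalence, also relative to a neighborhood of a closed subset.

\begin{lem}\label{germ}
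Let $D$ be a disc of dimension $k\in\{1,2\}$. Let $j_0,j_1$ be Lagrangian
embeddings into $M$ of a neighborhood of $D=D\times\{0\}$ in
$D\times\R^{n-k}$. Assume that they agree near $\partial D$ and that
$j_i(\operatorname{Int}D)\cap A=\emptyset$. Let $\Phi$ be a homotopy in $M$
from $j_0|_D$ to $j_1|_D$ relative to $\partial D$. If $k=1$, assume that
$\Phi$ has area zero and Maslov index zero.

Then there is a Hamiltonian isotopy $\psi_s$, supported in $M\setminus A$ and
fixing $j_0$ near $\partial D$, with $\psi_1\circ j_0=j_1$ near $D$. The
homotopy $\psi_s\circ j_0|_D$ is homotopic to $\Phi$.
\end{lem}

\begin{proof}
Lift $j_0,j_1$ to Legendrian embeddings into the contactization $M\times\R$.
The lifts can be chosen to agree near $\partial D$. For $k=2$ this holds
because $\partial D$ is connected, and for $k=1$ because $\Phi$ has area zero.

The differentials of $j_0,j_1$ give a complex frame of $\Phi^*TM$ over the
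sphere $\partial(D\times[0,1])$. The obstruction to extending it lies in
$\pi_kU(n)$. This group vanishes for $k=2$, and for $k=1$ the obstruction is
half the Maslov index. So the lifts are formally homotopic over $\Phi$. The
$h$-principle gives a Legendrian regular homotopy between them, fixed near
$\partial D$. Let $j_s$ be its projection to $M$.

We have $2k+1<2n$ and $k+1+n<2n$. After a generic Legendrian perturbation,
therefore, each $j_s|_D$ is an embedding and $j_s(\operatorname{Int}D)$ misses
$A$. Then $j_s$ is an embedding near $D$. Its velocity is Hamiltonian, with a
Hamiltonian function that vanishes near $\partial D$. Extend this function to
$M$ and cut it off in a small neighborhood of the moving part of $j_s(D)$.
Its flow is the required isotopy.
\end{proof}

\section{Intersection along a block}\label{blocks}

\begin{defn}\label{block}
A {\it block} is a compact connected $n$-manifold with corners $U$, with a
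Morse function $g:U\to[-1,1]$, such that:
\begin{enumerate}[(i)]
\item $\partial U$ consists of the regular levels $\partial_\pm U=g^{-1}(\pm1)$
and a {\it side} $\Gamma\times[-1,1]$. The side has a collar
$\Gamma\times(-1,0]\times[-1,1]$, with coordinates $(\cdot,r,t)$, on which $g=t$.
\item Every critical point has index between $3$ and $n-3$.
\item $\Gamma$ is connected and $\pi_1\Gamma\to\pi_1U$ is an isomorphism.
\end{enumerate}
We fix a vector field $v$, defined on the collar and near $\partial_\pm U$,
with $v(g)>0$, and with $v=\partial_t$ on the collar. When $U$ lies in a larger
$n$-manifold, we extend $g,v,r,t$ slightly beyond $U$.
\end{defn}

A frame of a spin manifold along a loop has a {\it parity}, which records
whether it lifts to a closed loop in the spin bundle. Here we first reverse one
vector if the frame is negatively oriented. Two spin structures {\it agree} on
a set if they assign the same parities along its loops.

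\begin{defn}
We say that $A$ and $B$ {\it meet along the block} $U\subset A^\circ\cap B^\circ$
if their spin structures agree on $U$ and the following holds. In a Weinstein
neighborhood of $A^\circ$, the germ of $B$ along $U$ is the graph of $df$, where
$f$ is constant on $U$ and $v(f)>0$ outside $U$.

A circle in $A\cap B$ is {\it good} if the spin structures agree on it, and $B$
is near it the graph of $df$, where the circle is a nondegenerate critical
manifold of $f$ with trivial negative bundle.
\end{defn}

From now on $A\cap B$ is a finite disjoint union of such blocks and good
circles.

By (ii), all regular levels of $g$ have the fundamental group of $U$, and
$(U,\partial_-U)$ is $2$-connected. With (iii) and the van Kampen theorem it
follows that $(U,\partial U)$ is $2$-connected. Hence:
\begin{equation}\label{avoid}
\parbox{0.82\textwidth}{an arc or a compact surface mapped to $A^\circ$, or to
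$B^\circ$, can be homotoped relative to its boundary off any components of
$A\cap B$ that its boundary misses.}
\end{equation}

\begin{defn}
A loop $c$ in $A\cap B$ has {\it type} $\delta\in\pi_2(M,A^\circ)$ if it bounds
a disc in $B^\circ$ that represents $\delta$.
\end{defn}

If $c$ has type $\delta$, then $c^N$ has type $\delta^N$. A loop has trivial
type exactly when it bounds discs in $A^\circ$ and in $B^\circ$ that are
homotopic in $M$ relative to the boundary.

Where $B$ is a graph over $A$, we identify a loop in $A$ with its lift to $B$.
With this convention, types and agreement of spin structures are preserved by
graph moves. They are also preserved by moves that fix a neighborhood of the
loop, and by moves that preserve $A$.

\begin{lem}\label{subdivide}
Suppose $A$ and $B$ meet along $U$. Let $g':U\to[-1,1]$ agree with $g$ on the
collar and near $\partial_\pm U$, with $(g')^{-1}(\pm1)=\partial_\pm U$. Let
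$I_1,\dots,I_l\subset(-1,1)$, $l\ge0$, be disjoint closed intervals whose
endpoints are regular values. Assume that:
\begin{enumerate}[{\rm(i)}]
\item over the $I_i$, the function $g'$ is Morse with indices in $[3,n-3]$;
\item its other critical points form nondegenerate circles, with trivial
negative bundles of rank in $[3,n-4]$.
\end{enumerate}
Then a move supported near $U$ replaces $U$ by these circles, which are good,
and by the blocks $U_i=(g')^{-1}(I_i)\setminus\{r>-\frac12\}$. Near the side of
$U_i$, for $t\in I_i$, the new function has the form
$\text{\rm const}+\rho(r)(t-t_i)$. Here $t_i$ is the midpoint of $I_i$, and
$\rho\ge0$ vanishes exactly for $r\le-\frac12$.
\end{lem}

\begin{proof}
Choose $\vartheta:\R\to\R$ with $\vartheta'\ge0$, such that $\vartheta'$
vanishes exactly on $\bigcup I_i$. Let $\tau$ have compact support, with
$\tau(t)=t-t_i$ near $I_i$. Take $\rho$ as in the statement, extended by zero
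off the collar, and put
\begin{equation}\label{flatten}
F=\vartheta(g')+\rho\,\tau(g').
\end{equation}
On the collar, $\partial_tF=\vartheta'+\rho\tau'$. If $\rho$ is small, this is
positive outside the $U_i$. Off the collar, $F=\vartheta(g')$. So the critical
set of $F$ consists of the $U_i$ and the circles, and $v(F)>0$ near $\partial U$.

Let $\chi$ be a cutoff function equal to $1$ near $U$. On
$\operatorname{supp}d\chi$ the function $v(f)$ has a positive lower bound. So for
small $\sigma>0$ the function $f+\sigma\chi F$ has no critical point outside $U$.
Inside $U$ it equals $\text{const}+\sigma F$. A graph move realizes it. As the
vector field for $U_i$ we take one with $v(g')>0$ that equals $\partial_t$ on
the collar.
\end{proof}

Call a block {\it elementary} if $g$ has exactly two critical points, of indices
$k$ and $k+1$. The handle chain complex of $(U,\partial_-U)$ is then
$\partial e=\alpha x$. We call $\alpha\in\Z[\pi_1U]$ the {\it incidence}. It
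depends on orientations and base paths, and we ignore its overall sign.

We use the handle calculus from the proof of the $s$-cobordism theorem
\cite{Mi,Ke}, performed away from the collar. Handle slides realize elementary
changes of basis. The Whitney trick removes all algebraically cancelling
intersections of attaching spheres with belt spheres. It applies because both
kinds of sphere have codimension at least $3$ in a level. In particular, if the
incidence is $1$, then $g$ can be replaced by a function without critical
points.

\begin{lem}\label{split}
Let $U$ be elementary, with incidence $(1-\mu)\alpha'$, where
$1\ne\mu\in\pi_1U$. Then $g$ can be changed, away from the collar and from
$\partial_\pm U$, to a function with the following critical set. At the lowest
critical level there is a nondegenerate circle, freely homotopic to $\mu$, with
trivial negative bundle of rank $k$. Above it there are two points, of indices
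$k$ and $k+1$, with incidence $\alpha'$.
\end{lem}

\begin{proof}
Introduce a cancelling pair $\partial e'=x'$ in the same indices. Slide handles
to obtain the bases
\[
x_1=x'+\alpha'x,\quad x_2=x,\qquad e_1=e+(1-\mu)e',\quad e_2=e'.
\]
Then $\partial e_1=(1-\mu)x_1$ and $\partial e_2=x_1-\alpha'x_2$. By the Whitney
trick we may assume that the attaching sphere of $e_1$ misses the belt sphere of
$x_2$, and meets that of $x_1$ in two points of opposite signs. So the handles
can be attached in the order $x_1,e_1,x_2,e_2$. The last two have incidence
$-\alpha'$.

After an isotopy, $e_1$ runs over $x_1=D^k\times D^{n-k}$ along two parallel
copies $D^k\times d_\pm$ of the thickened core. Here $d_\pm$ are disjoint discs
in $\partial D^{n-k}$, and the gluing maps are products of linear maps. Write
$D^{n-k}=[0,1]\times D^{n-k-1}$, with ends $d_\pm$. Write
$e_1=[0,1]\times D^k\times D^{n-k-1}$, with its two ends glued to
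$D^k\times d_\pm$.

Then $x_1\cup e_1$ is a bundle over a circle with fiber $D^k\times D^{n-k-1}$.
It is attached to the level below along the subbundle with fiber
$\partial D^k\times D^{n-k-1}$. Thus it is a round handle, and carries a function
whose critical set is its core circle. The core represents $\mu$. The $D^k$
bundle is orientable, hence trivial, because the two signs are opposite.
\end{proof}

\section{Enlarging a block}\label{enlarging}

\begin{prop}\label{enlarge}
Suppose $A\cap B$ is a union of blocks, and let $U$ be one of them. We can move
$B$, with no change near the other blocks, so that $U$ is replaced by a block
\[
U^+\cong U\cup\big((k\text{-handle of dimension }n-1)\times[-1,1]\big),
\]
where the handle is attached along $\Gamma$ in either of the following ways.
\begin{enumerate}
\item $k=1$, and the new free generator of $\pi_1U^+$ has as its type a
prescribed meridian class $\delta$.
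\item $k=2$, and the attaching circle represents a prescribed loop $c$ of
trivial type.
\end{enumerate}
Loops in $U$ keep their types. If $U$ is elementary then so is $U^+$, and its
incidence is the image of that of $U$.
\end{prop}

\begin{proof}
Apply Lemma \ref{subdivide} with $g'=g$ and one interval containing all critical
values, and rename the coordinates. We may then assume that $f=\rho(r)t$ near
the side, where $\rho\ge0$ vanishes exactly for $r\le0$.

\smallskip
{\it Step 1: a disc in $A$ and a disc in $B$.}
Choose an embedded sphere $S^{k-1}$ in $\Gamma\times\{t=0\}$. For $k=2$ let it
represent $c$, which is possible by Definition \ref{block} (iii). For $k=1$ let it
be the ends of a short arc $\ell$ in $\Gamma\times\{t=0\}$.

We choose embedded $k$-discs $D\subset A^\circ$ and $D'\subset B^\circ$ bounded
by this sphere. They leave $U$ in the $r$-direction, and their interiors miss
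$A\cap B$. By \eqref{avoid} and general position, such discs exist in any
relative homotopy class. For $k=2$ choose them homotopic in $M$ relative to the
boundary. For $k=1$ let $D'$ be a push-off of $\ell$, and choose $D$ so that
$D\cup\ell$ bounds a disc in $M$ of class $\delta$.

The field $\partial_t$ extends to a normal vector field along $D$, since the
normal bundle has rank at least $7$. So the coordinates on the collar extend to
a product $\Sigma\times(-t_0,t_0)$, with coordinates $(y,t)$. Here $\Sigma$ is
an $(n-1)$-manifold containing $D$, and $U$ corresponds to
$y\in\Sigma_0=\{r\le0\}$. Extend $\rho$ to a small function on $\Sigma$ that is
positive outside $\Sigma_0$, and extend $f$ by $\rho(y)t$.

Let $j_1$ parametrize the graph of $df$ over a tubular neighborhood of $D$. Its
core is $\{t=0,\ p_y=0,\ p_t=\rho(y),\ y\in D\}$, and meets $A$ only along
$\partial D$. Near $\partial D$ the map $j_1$ parametrizes $B$. Extend this germ
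to a parametrization $j_0$ of a tubular neighborhood of $D'$ in $B^\circ$.

For $k=2$ the extension exists because the spin structures agree on $c$. For
$k=1$ it exists because $A^\circ$ and $B^\circ$ are orientable, and there are two
homotopy classes of extensions. We choose the one for which $j_0\circ j_1^{-1}$
makes the spin structures agree on $D\cup\ell$.

For $k=1$, the disc of class $\delta$ gives a homotopy between the cores. Its area
and Maslov index are those of a cone disc, so they vanish. In both cases Lemma
\ref{germ} therefore applies. After the resulting move, $B$ coincides with the
graph of $df$ near $j_1(D)$, and $A\cap B$ is unchanged. For $k=1$, the loop
$D\cup\ell$ now has type $\delta$. Indeed the thin disc in $B$ between $D'$ and
$\ell$ has been carried along the chosen homotopy.

\smallskip
{\it Step 2: pressing $B$ onto $A$.}
Consider the strip
\[
Z=\{t=0,\ p_y=0,\ 0\le p_t\le\rho(y),\ y\in D\}.
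\]
The set $(B\cap Z)\setminus j_1(D)$ is compact and misses $A$. Remove it by
general position. Then $B$ coincides with the graph of $df$ in a neighborhood
$\mathcal O$ of $Z$.

Let $\chi:\Sigma\to[0,1]$ be supported close to $D$, and equal to $1$ exactly on
a compact neighborhood $H$ of $D$. Let $h(t)$ be supported close to $0$, with
$h(t)=t$ on $J=[-\eta,\eta]$, and $-\kappa\le h'<1$ outside $J$. Put
\[
f_s=\rho(y)\big(t-s\chi(y)h(t)\big),\qquad 0\le s\le1 .
\]
We have $0\le\partial_tf_s\le(1+\kappa)\rho$. Choose first $\kappa$ and the
support of $\chi$ small, and then the support of $h$. Then $d_yf_s$ is as small
as we wish over the support of $\chi h$, so the graphs remain in $\mathcal O$
there. A graph move replaces $f$ by $f_1$.

Now $\partial_tf_1=\rho(1-\chi h')$. So $f_1$ vanishes on
$C=U\cup(H\times J)$, and $v(f_1)>0$ outside $C$, where $v=\partial_t$ on the
new part.

\smallskip
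{\it Step 3: shrinking $C$ to a block.}
Let $\varphi(r)$ be a positive function, equal to $1$ for $r\ge-\frac14$, and
equal to $\eta/2$ for $r\le-\frac12$ and off the collar. Define $\tilde g$ near
$C$ by $\tilde g=\varphi g$ near $U$ and $\tilde g=t$ near $H\times J$. It has the
same critical points as $g$, and $v(\tilde g)>0$. Choose $b<\eta/2$ so that its
critical values lie in $(-b,b)$.

Let $\Sigma^+\subset\operatorname{Int}(\Sigma_0\cup H)$ be the union of
$\{r\le-\frac18\}$ and a thin $k$-handle along $D$. Let $\rho^+(y)\ge0$ be small
and vanish exactly on $\Sigma^+$. Extend it by zero to the rest of $U$ off the
collar. Then
\[
U^+=\{|\tilde g|\le b,\ \rho^+=0\}
\]
lies in the interior of $C$, and is $U$ with the required handle attached. The
new $\Gamma$ is obtained from the old one by surgery on $S^{k-1}$. Since
$\dim\Gamma\ge7$, its fundamental group changes in the same way as that of $U$.
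So $U^+$ is a block.

Form \eqref{flatten} with $\tilde g$, $\rho^+$ and the interval $[-b,b]$, and add
a small cut-off multiple of it to $f_1$. As in Lemma \ref{subdivide}, this
replaces $C$ by $U^+$. The spin structures agree on $U^+$ by Step 1. The handles
of $(U^+,\partial_-U^+)$ are those of $(U,\partial_-U)$, which proves the
assertion about the incidence.
\end{proof}

\section{Removing a circle across an edge}\label{circles}

\begin{prop}\label{remove}
Let $\gamma\subset A\cap B$ be a good circle whose type is a meridian class of an
edge of $A$. Then we can move $B$ so that $\gamma$ disappears, with no new
intersections and no change near the other components of $A\cap B$.
\end{prop}

\begin{proof}
Take a Darboux ball in $\C^2\times\C\times\C^{n-3}$, centered at a point of the
edge and disjoint from $A\cap B$, in which $A=C_0\times\R^{n-3}$. For small
$c>0$ consider the Lagrangian plane
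\[
P=\{(x,\ c+iy,\ iq)\mid x\in\R^2,\ y\in\R,\ q\in\R^{n-3}\}.
\]
By \eqref{cone} it meets $A$ exactly in the boundary $\gamma_c$ of the disc
\[
D=\{|x|\le\sqrt2\,c,\ y=0,\ q=0\}\subset P.
\]
The circle $\gamma_c$ is a meridian. The intersection is clean: a vector tangent
to both $P$ and $A$ has no $\partial_\theta$-component, since its $w$-part is
real, and then has no radial component, since its $z$-part is imaginary.

\smallskip
{\it Step 1: matching the circles.}
By assumption $\gamma$ bounds a disc in $B^\circ$ that is homotopic in
$(M,A^\circ)$ to a cone disc. By \eqref{avoid} and general position, we may take
the homotopy of the boundary to be an isotopy from $\gamma$ to $\gamma_c$ that
avoids the other components of $A\cap B$. Extend it to a Hamiltonian isotopy
preserving $A$, by cutting off its cotangent lift. After this move
$\gamma=\gamma_c$, and $\gamma$ bounds a disc in $B^\circ$ that is homotopic to
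$D$ in $M$ relative to the boundary.

\smallskip
{\it Step 2: matching the germs.}
Choose tubular coordinates $(s,a)\in S^1\times\R^{n-1}$ for $\gamma$ in $A$, with
dual coordinates $(p_s,p_a)$. Any Lagrangian that meets $A$ cleanly along $\gamma$
is parametrized near $\gamma$ by $(s,p_a)$. It has the form
\[
a=-\partial G/\partial p_a,\qquad p_s=\partial G/\partial s,
\]
where $G(s,p_a)$ vanishes to second order at $p_a=0$. The difference of the
functions $G$ for $P$ and for $B$, regarded as a Hamiltonian and cut off,
generates an isotopy that fixes $A$ pointwise. With the appropriate sign, it
carries the germ of $B$ along $\gamma$ to that of $P$ and preserves the
coordinates $(s,p_a)$.

We claim that the spin structures of $B$ and $P$ now agree on $\gamma$. Compare
the parity of the frame $(\partial_s,\partial_a)$ of $A$ with that of the frame
$(\partial_s,\partial_{p_a})$ of the other Lagrangian. The result of the
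comparison does not depend on the coordinates, and is unchanged by isotopies
preserving $A$.

For $B$ the two parities are equal. Indeed, on the original good circle the
negative and positive bundles are trivial, so there are coordinates in which $B$
is given by $p_{a_i}=\pm a_i$.

For $P$, choose the coordinates to be invariant under the group $SO(2)$ rotating
$w$. Then both frames are invariant. In $P$ and in $\widehat A$ alike, $\gamma$
bounds a disc that is rotated once, while its normal directions are fixed. So
both frames differ by one full rotation from a frame that extends over a disc,
and their parities are equal. This proves the claim.

\smallskip
{\it Step 3: matching the discs.}
By Step 1 and \eqref{avoid}, there is an embedded disc $D'\subset B^\circ$ that
agrees with $D$ near $\gamma$, has interior disjoint from $A$, and is homotopic to
$D$ relative to $\gamma$. By the claim, a normal frame of $D$ in $P$ extends from
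$\gamma$ to a normal frame of $D'$ in $B$. Lemma \ref{germ} now moves $B$,
without changing $A\cap B$, so that $B=P$ near $D$.

\smallskip
{\it Step 4: pushing through the edge.}
Choose $R>R_1>\sqrt2\,c$ so that $B=P$ near the disc
$\{|x|\le R,\ y=0,\ q=0\}$. Choose $\kappa\in(0,c)$ with $2(c+\kappa)^2<R_1^2$.
By general position we may assume that $B$ meets the solid cylinder
\[
Z=\{(x,u,0)\mid x\in\R^2,\ |x|\le R,\ -\kappa\le u\le c+\kappa\}
\]
only in that disc. Then $B=P$ in a neighborhood $\mathcal O$ of $Z$.

Regard $\C^n$ as $T^*P$. The graph of the differential of a function $G(x,y,q)$ is
\[
(w,z,\zeta)=\big(x-i\partial_xG,\ \ c+\partial_yG+iy,\ \ \partial_qG+iq\big).
\]
Take $G=-\sigma(x,q)h(y)$ with the following choices. The function $\sigma$ takes
values in $[0,c+\kappa]$, is supported where $|x|<R$ and $q$ is small, and equals
$c+\kappa$ when $|x|\le R_1$ and $q=0$. The function $h$ is supported very close
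to $0$, and satisfies
\[
h(0)=0,\qquad h'(0)=1,\qquad -\kappa/(c+\kappa)\le h'\le1 .
\]
Then $\operatorname{Re}z=c-\sigma h'$ lies in $[-\kappa,c+\kappa]$, while
$\partial_xG$ and $\partial_qG$ are as small as we wish. So a graph move in
$\mathcal O$ realizes $G$.

Suppose that a point of the graph over $\operatorname{supp}G$ lies on $A$. Then
$q=0$. If $|x|\ge R_1$, then $|w|^2\ge R_1^2>2|z|^2$, because $y$ is small. This
contradicts \eqref{cone}. If $|x|\le R_1$, then $w=x$ is real, and \eqref{cone}
forces $z\in\R_{\ge0}$. Hence $y=0$, and so $z=-\kappa$, again a contradiction.
Since $\gamma$ lies over $\operatorname{supp}G$, it has disappeared, and nothing
has replaced it.
\end{proof}

\section{Cancelling the blocks: proof of Theorem \ref{technical}}\label{prooftech}

Put $M=M'\times T^*S^3$, $A=A'\times S^3$ and $n=d+3$. The edges of $A$ are
$S_j\times S^3$, and we smooth them by the product families. Their meridian
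classes are still denoted by $\delta_j$.

\begin{lem}\label{start}
There is a Hamiltonian image $B$ of $A$ such that $A\cap B$ is a union of simply
connected elementary blocks of incidence $0$.
\end{lem}

\begin{proof}
The edges have codimension $3$ in $A'$. So a generic Hamiltonian image $B'$ of
$A'$ meets $A'$ transversally in finitely many points, which are smooth on both.
Put $B=B'\times S^3$. Near each of these points there are Darboux coordinates in
which $A'=\R^3\times\R^{d-3}$, and $B'$ is the graph of the differential of
$g=-|a_-|^2+|a_+|^2$.

Let $\vartheta$ vanish on $[-1,1]$, have positive derivative elsewhere, and equal
the identity outside $[-2,2]$. Let $\chi$ be a function of $|a_-||a_+|$ with values
in $[0,1]$, which vanishes exactly on $[0,1]$ and equals $1$ on $[2,\infty)$. Put
\[
f=(1-\chi)\vartheta(g)+\chi g,\qquad v=\nabla g/|\nabla g|^2 .
\]
Then $f=g$ outside a compact set. Since $v(\chi)=0$, we have
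$v(f)=(1-\chi)\vartheta'(g)+\chi$. So $f$ vanishes on
$\{|g|\le1,\ |a_-||a_+|\le1\}$, and $v(f)>0$ outside this set.

For small $\sigma$, a graph move replaces $g$ by $\sigma^2f(\cdot/\sigma)$. Then
$A$ and $B$ meet along the product $U$ of the rescaled set with $S^3$. Both $U$ and
$\Gamma=S^2\times S^{d-4}\times S^3$ are simply connected, since $d\ge6$.

Perturb $g$ on $U$ to have two critical points, of indices $3$ and $6$. Insert a
cancelling pair of indices $4$ and $5$ between them. All indices lie in
$[3,n-3]$. The homology of $(U,\partial_-U)$ is $\Z$ in degrees $3$ and $6$, so the
pairs $(3,4)$ and $(5,6)$ both have incidence $0$. Lemma \ref{subdivide} separates
them into two blocks.
\end{proof}

\begin{lem}\label{smooth}
Let $B=\psi(A)$, where $\psi$ is Hamiltonian and $A$ is any spin Lagrangian with
edges. Suppose that $A\cap B$ is a union of blocks $U$ with $H^1(U;\R)=0$. Let
$A_\e$ be the smoothing of an edge, with $\e$ small. Then $A_\e$ and a Hamiltonian
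image of it meet along copies of the same blocks.

A loop whose type was a meridian class of the smoothed edge now has trivial type.
A loop whose type was a meridian class of another edge keeps this property.
\end{lem}

\begin{proof}
On a fixed neighborhood of the blocks, $A_\e$ is the graph over $A$ of a
$C^\infty$-small closed form. This form is exact because $H^1(U;\R)=0$. So there
is a $C^\infty$-small Hamiltonian diffeomorphism $\phi_A$ with $\phi_A(A_\e)=A$
near the blocks. In the same way there is $\phi_B$ with $\phi_B\psi(A_\e)=B$ near
the blocks.

Outside a fixed smaller neighborhood of the blocks, $A$ and $B$ are a positive
distance apart. Hence $\phi_A(A_\e)$ and $\phi_B\psi(A_\e)$ meet exactly along the
old blocks. Apply $\phi_A^{-1}$ to both.

The discs and homotopies that determine types involve only compact parts of
$A^\circ$ and $B^\circ$, so they persist. Finally, a cone disc at the smoothed edge
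is homotopic to a meridian disc of the solid torus $C_\e$, and this disc lies in
$A_\e^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
Choose $N\ge2$ with $\delta_1^N=\delta_2^N=1$. Start from Lemma \ref{start}. Each
of the following steps is carried out on all blocks before the next step begins.

\smallskip
{\it Step 1.} By Proposition \ref{enlarge} (1), adjoin loops $\mu_1,\mu_2$ of types
$\delta_1,\delta_2$. The loops $\mu_j^N$ have trivial type, so we can kill them by
Proposition \ref{enlarge} (2). Each block now has fundamental group
$\langle\mu_1\rangle*\langle\mu_2\rangle=\Z_N*\Z_N$, and its incidence is still $0$.

\smallskip
{\it Step 2.} Put $X=1-\mu_1$. The group ring $\Z_N[\langle\mu_1\rangle]$ is finite,
so $X^a=X^{a+b}$ holds in it for some $a,b\ge1$. Thus there is
$Y\in\Z[\langle\mu_1\rangle]$ with
\begin{equation}\label{identity}
NY=X^a(1-X^b).
\end{equation}
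Write the incidence as
\[
0=(1-\mu_2)\,\alpha,\qquad \alpha=(1+\mu_2+\dots+\mu_2^{N-1})\,Y .
\]
Lemmas \ref{split} and \ref{subdivide} replace each block by a good circle and a
block of incidence $\alpha$. The type of the circle is a meridian class of the
second edge, so Proposition \ref{remove} removes it.

\smallskip
{\it Step 3.} Smooth the second edge. Lemma \ref{smooth} applies because the
fundamental groups are generated by torsion. The loop $\mu_2$ now has trivial type,
and we kill it by Proposition \ref{enlarge} (2). The fundamental group becomes
$\langle\mu_1\rangle=\Z_N$. By \eqref{identity}, the incidence becomes
$(1-\mu_1)^a(1-X^b)$.

\smallskip
{\it Step 4.} Apply Lemma \ref{split}, Lemma \ref{subdivide} and Proposition
\ref{remove} $a$ times, now at the first edge. The incidence becomes $1-X^b$.

\smallskip
{\it Step 5.} Smooth the first edge by Lemma \ref{smooth}, and kill $\mu_1$. Each
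block is now simply connected. Since $X$ maps to $0$, its incidence is $1$. Cancel
the two handles, and apply Lemma \ref{subdivide} with $l=0$.

No intersection remains between $L'\times S^3$ and its Hamiltonian image.
\end{proof}

\section{Construction of the example: proof of Theorem \ref{main}}\label{example}

Put $d=n-3\ge6$.

\subsection{The manifold}
Let $\lambda,\mu$ be a longitude and a meridian of $T^2$, the link of $C_0$.
Start with
\[
(T^2\times D^{d-2})\ \#\ (S^1\times S^{d-1}),
\]
and let $a$ generate the fundamental group of the second summand. Perform
surgery on two interior circles representing $\lambda a^{-m}$ and $\mu^m$. Let $Q$
be the interior connected sum of two copies of the result, indexed by $j=1,2$.
Then $\partial Q$ consists of two copies of $T^2\times S^{d-3}$, and
\begin{equation}\label{H1}
H_1(Q;\Z)=\bigoplus_{j=1,2}\big(\Z\,a_j\oplus\Z_m\,\mu_j\big),\qquad
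\lambda_j=m\,a_j .
\end{equation}

Let $\widehat Q$ be obtained by filling in each boundary component with
$S^1\times D^2\times S^{d-3}$, so that $\mu_j$ bounds a disc. This filling turns
$T^2\times D^{d-2}$ into $S^1\times S^{d-1}$. The circle $\lambda a^{-m}$ is then a
free generator of the fundamental group, so the first surgery cancels a summand
$S^1\times S^{d-1}$. The circle $\mu^m$ is contractible, and we frame it so that
the second surgery adds a summand $S^2\times S^{d-2}$. Thus
\[
\widehat Q\cong\#^2(S^1\times S^{d-1})\ \#\ \#^2(S^2\times S^{d-2}).
\]
It is spin, and its homology is torsion free.

Let $K_j=S^1\times\{0\}\times S^{d-3}\subset\widehat Q$ be the cores of the
fillings.

\begin{lem}\label{divisible}
The classes $[K_j]\in H_{d-2}(\widehat Q;\Z)$ are divisible by $m$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a closed oriented surface transverse to $K_1\cup K_2$. Removing
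small discs around the intersection points gives the relation
$(\Sigma\cdot K_1)\mu_1+(\Sigma\cdot K_2)\mu_2=0$ in $H_1(Q;\Z)$. By \eqref{H1},
both intersection numbers are divisible by $m$. Now use
$H_{d-2}(\widehat Q)\cong H^2(\widehat Q)=\operatorname{Hom}(H_2(\widehat Q),\Z)$.
\end{proof}

\subsection{The embedding}
Take a Weinstein domain $V\subset\C^3\times T^*S^{d-3}$ around
$\{0\}\times S^{d-3}$. The set $C_0\times S^{d-3}$ is conical, and meets
$\partial V$ in a Legendrian $T^2\times S^{d-3}$. Attach the cotangent cobordism of
$Q$ to two copies of $V$ along these Legendrians, as in \cite{EGL}.

This gives a Weinstein domain $W_0$. It contains a Lagrangian $A'$ with two edges,
namely the union of $Q$ and the two cones. The inclusion $A'\to W_0$ is a homotopy
equivalence, and $\widehat{A'}=\widehat Q$. Both edges are smoothable by
\eqref{H1}: for $S_j$ take the class with value $2\pi/m$ on $a_j$ and value zero on
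the other generators.

The surgery provides a disc in $Q$ bounded by $\mu_j^m$. Together with $m$ cone
discs it forms a sphere $s_j\in\pi_2(W_0)$. The image of $s_j$ in
$\pi_2(W_0,(A')^\circ)$ is $\delta_j^m$. This sphere can be deformed into a smoothing
of $A'$, over which $TW_0$ is the complexification of a real bundle. So
$c_1(s_j)=0$.

The handles of $W_0$ have index at most $d$, so
$\pi_2(\partial W_0)\cong\pi_2(W_0)$. Represent $ms_1$ and $ms_2$ by disjoint embedded
spheres in $\partial W_0$. Since $c_1$ vanishes on them, we can attach $3$-handles
along them and extend the almost complex structure. The handles are subcritical, so
the Weinstein structure extends as well \cite[Chapter 13]{CE}. Let $M'$ be the
completion of the result.

In $\pi_2(M',(A')^\circ)$ we have $\delta_j^{m^2}=1$. Theorem \ref{technical}
therefore gives a smoothing $L'\cong\widehat Q$ such that $L=L'\times S^3$ is
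displaceable in $M=M'\times T^*S^3$. This proves (3).

\subsection{Homology}
Up to homotopy, the inclusion $L'\to W_0\simeq A'$ is the map that collapses the
circle factor of each $K_j$. So $M'$ is obtained from $L'$, up to homotopy, by
attaching $D^2\times S^{d-3}$ along each $K_j$ and a $3$-cell along each $ms_j$.

Hence $H_*(M',L';\Z)$ is free, with two generators in each of the degrees $2$, $3$
and $d-1$. Their boundaries in $H_*(L';\Z)$ are
\[
\lambda_j=m\,a_j,\qquad m\,[s_j],\qquad [K_j].
\]
All of them are divisible by $m$, the last by Lemma \ref{divisible}.

Let $R=\Z_m$, or $R=\Z_p$ with $p$ dividing $m$. Then
$H_*(M',L';R)=H_*(M',L';\Z)\otimes R$, and the boundary map of the pair vanishes over
$R$. So $L'$ is $R$-injective. By the K\"unneth theorem $L$ is $R$-injective too,
which proves (2).

Finally, $H_2(M,L;\Z)$ is generated by the two discs $\{w=0,\ |z|^2\le\e_j\}$. Along
their boundaries the tangent planes of $C_{\e_j}$ are
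$e^{-i\theta/2}\R^2\oplus ie^{i\theta}\R$. Their Maslov index is therefore
$-2+2=0$. This proves (1), and completes the proof of Theorem \ref{main}. \qed

\section{Consequences for Floer theory over $\Z_p$}\label{floer}

\begin{proof}[Proof of Theorem \ref{obstructed}]
Since $M$ is exact, every holomorphic sphere in it is constant. In particular $M$
is spherically positive, and the results of \cite{FOOOZ} apply to the spin
Lagrangian submanifold $L$ over $\Z_p$.

Theorem 15.6 of \cite{FOOOZ} says that if $L$ has a weak bounding cochain over
$\Z_p$, then every transverse Hamiltonian image of $L$ meets it in at least
\[
\dim H_*(L;\Z_p)-2\dim\operatorname{Ker}\big(H_*(L;\Z_p)\to H_*(M;\Z_p)\big)
\]
points. For our $L$ this number is $20$, while $L$ is displaceable. So there is no
weak bounding cochain.

Theorem 15.2 of \cite{FOOOZ} says that a weak bounding cochain exists if all the
obstruction classes vanish. Hence one of them is nonzero. The Gysin map is
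Poincar\'e dual to $H_*(L;\Z_p)\to H_*(M;\Z_p)$, so it is injective.
\end{proof}

\begin{rem}
Over $\Q$, bulk deformations provide a $\Q$-injective relatively spin Lagrangian
submanifold with a Floer cohomology isomorphic to its ordinary cohomology. By Theorem
\ref{main}, no deformation of Floer theory over $\Z_p$ can do the same for all
$\Z_p$-injective spin Lagrangian submanifolds of tame manifolds, and still give a
lower bound for intersections with Hamiltonian images.
\end{rem}

\begin{rem}
The following heuristic, which is not used in the proofs, explains why we need two
edges. Smoothing $S_j$ creates holomorphic discs of Maslov index zero and area
$\pi\e_j$. Their boundaries meet the sphere $s_j$ in $m$ points. As $s_j$ is killed by
$m$, one expects a Maurer--Cartan equation $(1-X_j)^{m^2}=1$, where $X_j$ has
valuation $\pi\e_j$, whichever $B$-field is used.

This equation has no solution in a Novikov field over $\Q$ or $\Z_p$. For $m=p$ it
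does have solutions in mixed characteristic, where it ties the valuation of $X_j$ to
that of $p$ up to finitely many ratios. The two equations become incompatible when
$\e_1\ll\e_2$. The identity \eqref{identity} is the algebraic form of this
incompatibility.
\end{rem}

\begin{thebibliography}{FOOOZ}

\bibitem[AB]{AB} M. Abouzaid and A. J. Blumberg,
{\it Arnold conjecture and Morava K-theory}, arXiv:2103.01507.

\bibitem[As]{As} D. Asimov,
{\it Round handles and non-singular Morse--Smale flows},
Ann. of Math. 102 (1975), 41--54.

\bibitem[BSWX]{BSWX} S. Bai, E. Shelukhin, Y. Wang and G. Xu,
{\it A proof of the Arnold--Givental conjecture}, arXiv:2608.27242.

\bibitem[BX]{BX} S. Bai and G. Xu,
{\it Arnold conjecture over integers}, arXiv:2209.08599.

\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg,
{\it From Stein to Weinstein and back},
Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem[EEMS]{EEMS} T. Ekholm, Y. Eliashberg, E. Murphy and I. Smith,
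{\it Constructing exact Lagrangian immersions with few double points},
Geom. Funct. Anal. 23 (2013), 1772--1803.

\bibitem[EGL]{EGL} Y. Eliashberg, S. Ganatra and O. Lazarev,
{\it Flexible Lagrangians}, Int. Math. Res. Not. (2020), 2408--2435.

\bibitem[EMi]{EMi} Y. Eliashberg and N. Mishachev,
{\it Introduction to the $h$-principle}, Grad. Stud. Math. 48,
Amer. Math. Soc., 2002.

\bibitem[EM]{EM} Y. Eliashberg and E. Murphy,
{\it Lagrangian caps}, Geom. Funct. Anal. 23 (2013), 1483--1514.

\bibitem[FOOO]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
{\it Lagrangian intersection Floer theory: anomaly and obstruction, I, II},
AMS/IP Stud. Adv. Math. 46, 2009.

\bibitem[FOOOZ]{FOOOZ} K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono,
{\it Lagrangian Floer theory over integers: spherically positive symplectic
manifolds}, Pure Appl. Math. Q. 9 (2013), 189--289; arXiv:1105.5124.

\bibitem[Gr]{Gr} M. Gromov, {\it Partial differential relations}, Springer, 1986.

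\bibitem[HL]{HL} R. Harvey and H. B. Lawson,
{\it Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem[HQ]{HQ} A. Hatcher and F. Quinn,
{\it Bordism invariants of intersections of submanifolds},
Trans. Amer. Math. Soc. 200 (1974), 327--344.

\bibitem[Ke]{Ke} M. Kervaire,
{\it Le th\'eor\`eme de Barden--Mazur--Stallings},
Comment. Math. Helv. 40 (1965), 31--42.

\bibitem[LS]{LS} O. Lazarev and Z. Sylvan,
{\it Prime-localized Weinstein subdomains}, Geom. Topol. 27 (2023), 699--737.

\bibitem[Mi]{Mi} J. Milnor,
{\it Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem[Ra]{Ra} M. Rabah,
{\it A Lagrangian Floer theory over the integers and finite fields},
arXiv:2611.16410.

\bibitem[Re]{Re} S. Rezchikov,
{\it Integral Arnol'd conjecture}, arXiv:2209.11165.

\end{thebibliography}
\end{document}
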